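\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hyperfootnotes=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\db}{\bar\partial}
\newcommand{\ov}{\overline}
\newcommand{\e}{\epsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\RE}{\operatorname{Re}}

\title[]{Moduli of neighborhoods of compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the Kuranishi problem for neighborhoods $M$ of a compact complex manifold $C$ with fixed $(TM)|_C$ and \emph{weakly negative} or $2$-\emph{positive} normal bundle. The holomorphic equivalence classes are exactly the points of an affine algebraic set modulo a polynomial equivalence relation. The main step shows that every formal neighborhood is formally equivalent to a holomorphic one, which fails for $1$-positive normal bundles. For projective $C$ we also prove the injection theorem of Gong and Stolovitch under a cohomological hypothesis that covers all ample normal bundles when $\dim C\geq2$.
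\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a connected compact complex manifold of dimension $n\geq1$. A \emph{neighborhood} of $C$ is the germ along $C$ of a complex manifold $M$ that contains $C$ with codimension $d\geq1$. Following Gong and Stolovitch~\cite{GS}, we keep the normal bundle $N_C$ and the restriction $T_CM$ of $TM$ fixed, and we require equivalences to be tangent to the identity along $C$. If the transition functions are only formal power series in the normal variables, we speak of a \emph{formal neighborhood}. If they are only given up to order $\ell$, we speak of a \emph{thickening of order $\ell$}. The \emph{Kuranishi problem}, recorded by Morrow and Rossi~\cite{MR}, asks for a parameter space that classifies the neighborhoods completely. The relevant spaces are
$$
\cH^q(T_CM):=\bigoplus_{\ell\geq2}H^q(C,T_CM\otimes S^\ell N_C^*),\qquad q=0,1,2.
$$

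Consider relatively compact, smoothly bounded neighborhoods $W$ of the zero section in $N_C$. The bundle $N_C$ is \emph{weakly negative} if some $W$ is strictly pseudoconvex~\cite{Gra}. It is \emph{$q$-positive} if, for some $W$ with star-shaped fibers and boundary transverse to the fibers, the Levi form of $\partial W$ has everywhere at least $q$ negative eigenvalues~\cite{CG}. The \emph{formal principle} says that formally equivalent holomorphic neighborhoods are holomorphically equivalent. It is due to Grauert~\cite{Gra} and Hironaka--Rossi~\cite{HR} for weakly negative $N_C$. After work of Griffiths~\cite{Gri} and Hirschowitz~\cite{Hi}, it was proved by Commichau--Grauert~\cite{CG} for $1$-positive $N_C$. Building on these results, Gong and Stolovitch~\cite[Thm.~1.1]{GS} showed that the holomorphic equivalence classes inject into the finite-dimensional space $\cH^1(T_CM)$ when $N_C$ is weakly negative or $2$-positive.

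Their injection is a map of sets, obtained by choosing representatives order by order, and its image is not determined. The formal principle cannot determine it, since it compares two neighborhoods that are already known to be holomorphic. What is needed is an existence theorem. Our main result provides one under the same hypothesis, and it completes the classification.

\begin{thm}\label{main}
Assume that $N_C$ is weakly negative or $2$-positive. There are an affine algebraic set $Z\subset\cH^1(T_CM)$, holomorphic neighborhoods $M_c$ for $c\in Z$, and a map $a\colon\cH^0(T_CM)\times Z\to Z$, polynomial in finitely many of its variables and independent of the others, with the following properties.
\begin{enumerate}
\item[(a)] Every holomorphic neighborhood is holomorphically equivalent to some $M_c$, and every formal neighborhood is formally equivalent to some $M_c$. Moreover, $M_c$ and $M_{c'}$ are holomorphically equivalent if and only if $c'=a(\xi,c)$ for some $\xi$.
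\item[(b)] Over each bounded open subset of $Z$, the $M_c$ can be chosen to form a holomorphic family. Conversely, in a holomorphic family of neighborhoods over a complex manifold, the parameter $c$ can locally be chosen holomorphically.
\item[(c)] There is an integer $\ell_0$ such that every thickening of order $\ell\geq\ell_0$ extends to a holomorphic neighborhood, unique up to holomorphic equivalence.
\item[(d)] There is a constructible set $Z_0\subset Z$ that meets each equivalence class exactly once. Thus the holomorphic equivalence classes are in bijection with $Z_0$.
\end{enumerate}
If $\cH^2(T_CM)=0$, then $Z=\cH^1(T_CM)$. If $\cH^0(T_CM)=0$, then $Z_0=Z$.
\end{thm}

The equations of $Z$ and the map $a$ are given by explicit recursions. In $(c)$, the obstruction spaces $H^2(C,T_CM\otimes S^\ell N_C^*)$ may be non-zero for all large $\ell$, as they are for a positive line bundle on a surface. The analytic content of the theorem is the following.

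\begin{thm}\label{approx}
Suppose that the zero section of $N_C$ has a relatively compact neighborhood $W$ with smooth boundary, such that at each boundary point the Levi form is positive definite or has at least two negative eigenvalues. Then every formal neighborhood agrees, up to any prescribed order, with a holomorphic one.
\end{thm}

Here $W$ need not be star-shaped, circular or fiberwise convex, the remaining Levi eigenvalues are arbitrary, and $C$ need not be K\"ahler. The number two is optimal. For a line bundle with non-degenerate curvature having $p$ positive eigenvalues, all formal neighborhoods have holomorphic models if and only if $p\neq1$; see Corollary~\ref{signature}.

We also free the injection theorem of~\cite{GS} from curvature assumptions when $C$ is projective.

\begin{thm}\label{coh}
Let $C$ be projective, and assume that
\begin{equation}\label{fin}
\dim\bigoplus_{\ell\geq0}H^1(C,F\otimes S^\ell N_C^*)<\infty\quad\text{for every holomorphic vector bundle $F$.}
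\end{equation}
Then each neighborhood is determined by its thickening of a fixed finite order, and the holomorphic equivalence classes inject into the constructible set $Z_0\subset\cH^1(T_CM)$ that classifies the formal neighborhoods.
\end{thm}

Condition \eqref{fin} follows from the hypothesis of Theorem~\ref{main}. By Serre duality it also holds for every ample $N_C$ when $n\geq2$. Such a bundle need not carry a Griffiths-semipositive metric, by Du--Xie~\cite{DX}, nor a strongly pseudoconvex Finsler metric of semipositive Kobayashi curvature, by Liu--Wan~\cite{LW}. Finiteness for $F=T_CM$ alone is not enough, since Arnol'd's non-linearizable neighborhoods of elliptic curves~\cite{Arn} have $\cH^1(T_CM)=0$. We do not know whether the injection in Theorem~\ref{coh} is always onto $Z_0$.

We mention some related work. For weakly negative $N_C$, an individual holomorphic model can also be obtained from Artin's work on formal modifications~\cite{Art}, so the $2$-positive case is the main new one. The obstructions to extending a thickening appear in~\cite{Gri,MR}, and the recursion that defines $Z$ is Kuranishi's~\cite{Ku}. To prove Theorem~\ref{approx}, we regard a formal neighborhood as a formal deformation of $W$ with parameter $t$. The bump method of Andreotti--Grauert~\cite{AG} extends a truncation of this deformation beyond $\ov W$ at an arbitrarily small cost in the radius in $t$. A dilation of the fibers then turns the gain in the domain into a gain in the radius. The idea of recovering lost domain by a change of charts comes from the smoothing technique of Forster--Knorr~\cite{FK}.

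The paper is organized as follows.

Section~2 contains the formal classification. In Section~3, we solve the linear equations near a boundary point of $W$. In Section~4, we prove Theorem~\ref{approx} with parameters. Theorems~\ref{main} and~\ref{coh} are proved in Section~5. In Section~6, we construct divergent formal neighborhoods.

\section{A formal normal form with algebraic parameters}

In this section, no condition is imposed on $N_C$ until Theorem~\ref{formal}.

Let $\mathcal U=\{U_j\}$ be a finite covering of $C$ by coordinate polydiscs, each relatively compact in a larger coordinate polydisc $\tilde U_j$. The total space of $N_C$ has coordinates $x_j=(h_j,v_j)$ over $\tilde U_j$, with transition functions $N_{ij}$ that are linear in $v_j$. By Siu's Stein neighborhood theorem~\cite{Siu76} and Cartan's Theorem~B, every holomorphic or formal neighborhood has coordinates over each $\tilde U_j$. Hence this one covering suffices. We write $O(\ell)$ for terms of order at least $\ell$ in $v$, and $[\,\cdot\,]_\ell$ for the part of degree $\ell$.

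As in \cite{GS}, fix one holomorphic neighborhood $N^1=\{N^1_{ij}\}$; it determines $T_CM$. Let $\cM_\infty$ be the set of formal transition functions
$$
\Phi=N^1+\sum_{\ell\geq2}\phi_\ell,\qquad \Phi_{ij}\Phi_{jk}=\Phi_{ik},
$$
where $\phi_{\ell,ij}$ is homogeneous of degree $\ell$ in $v_j$, with coefficients holomorphic on $U_{ij}=U_i\cap U_j$. Let $\cM_\ell$ be defined in the same way modulo $O(\ell+1)$. An equivalence $F=I+\sum_{\ell\geq2}f_\ell$ acts by $(F\Phi F^{-1})_{ij}=F_i\Phi_{ij}F_j^{-1}$.

Put $C^q_\ell=C^q(\mathcal U,T_CM\otimes S^\ell N_C^*)$. We identify $f_\ell$ and $\phi_\ell$ with elements of $C^0_\ell$ and $C^1_\ell$; see \cite[\S2]{GS}. For arbitrary cochains, Taylor's formula gives
\begin{align}
[\Phi_{ij}\Phi_{jk}-\Phi_{ik}]_\ell&=\bigl(\delta\phi_\ell+Q_\ell(\phi_{<\ell})\bigr)_{ijk},\label{defect}\\
[F\Phi F^{-1}-N^1]_\ell&=\phi_\ell-\delta f_\ell+R_\ell(\phi_{<\ell},f_{<\ell}).\label{gauge}
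\end{align}
Here $Q_\ell$ and $R_\ell$ are polynomials in the terms of lower degree and their derivatives, and $Q_\ell(0)=0$. If \eqref{defect} vanishes in all degrees less than $\ell$, then it is a $2$-cocycle in degree $\ell$. This follows by computing a product of three transition functions in two ways.

Choose linear decompositions
$$
C^q_\ell=B^q_\ell\oplus H^q_\ell\oplus L^q_\ell,\qquad B^q_\ell=\operatorname{im}\delta,\quad B^q_\ell\oplus H^q_\ell=\ker\delta,
$$
with $L^0_\ell$ closed. We identify the finite-dimensional space $H^q_\ell$ with the cohomology group. Let $\delta^{-1}\colon C^2_\ell\to L^1_\ell$ invert $\delta$ on $B^2_\ell$ and vanish on $H^2_\ell\oplus L^2_\ell$.

\begin{defn}
We call $\Phi$ \emph{normal} if $\phi_\ell\in H^1_\ell\oplus L^1_\ell$ for all $\ell$. For $c=(c_\ell)\in\prod_{\ell\geq2} H^1_\ell$, define $\Phi(c)=N^1+\sum\phi_\ell(c)$ recursively by
$$
\phi_\ell(c)=c_\ell-\delta^{-1}Q_\ell(\phi_{<\ell}(c)).
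$$
Let $\kappa_\ell(c)$ be the $H^2_\ell$-component of $Q_\ell(\phi_{<\ell}(c))$.
\end{defn}

By induction, $\phi_\ell(c)-c_\ell$ and $\kappa_\ell(c)$ are polynomials in $c_{<\ell}$ with values in finite-dimensional spaces.

\begin{lemma}\label{normal}
Let $2\leq\ell\leq\infty$.
\begin{enumerate}
\item[(a)] The normal elements of $\cM_\ell$ are the $\Phi(c)$ with $\kappa_j(c)=0$ for all $j\leq\ell$.
\item[(b)] For $\Phi\in\cM_\ell$ and $\xi\in\prod_{j\leq\ell}H^0_j$, there is a unique $F$ with $H^0$-components $\xi$ such that $F\Phi F^{-1}$ is normal.
\item[(c)] Let $\Phi(c(\Psi))$ be the normal form of $\Psi\in\cM_\infty$ for $\xi=0$. Each $c_j(\Psi)$ is continuous for the locally uniform convergence of the coefficients of $\Psi$. It is holomorphic in any complex parameters on which these coefficients depend holomorphically.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Suppose that \eqref{defect} vanishes in degrees less than $j$. Then $Q_j(\phi_{<j})$ is a cocycle. The equation $\delta\phi_j=-Q_j$ is solvable if and only if the $H^2_j$-component of $Q_j$ vanishes. In that case its solutions in $H^1_j\oplus L^1_j$ are $c_j-\delta^{-1}Q_j$, with $c_j\in H^1_j$.

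$(b)$ This follows by induction from \eqref{gauge}, because $\delta\colon L^0_j\to B^1_j$ is bijective.

$(c)$ Assume the assertion for $c_{<j}$ and $f_{<j}$. Put $F'=I+\sum_{i<j}f_i$. Then
$$
[F'\Psi F'^{-1}-N^1]_j+\delta^{-1}Q_j(\phi_{<j}(c))=c_j+\delta f_j .
$$
The left side has the required dependence on $\Psi$, since its second term is a polynomial in $c_{<j}$. By the open mapping theorem, $(c_j,f_j)\mapsto c_j+\delta f_j$ is an isomorphism of Fr\'echet spaces from $H^1_j\times L^0_j$ onto $\ker\delta$. This completes the induction.
\end{proof}

Let $Z=\{c\colon\kappa_\ell(c)=0\text{ for all }\ell\}$. Applying $(b)$ to $\Phi(c)$ with $c\in Z$ gives a normal form $\Phi(a(\xi,c))$, where $a(\xi,c)\in Z$. By \eqref{gauge},
\begin{equation}\label{tri}
a_\ell(\xi,c)-c_\ell\quad\text{is a polynomial in $\xi_{<\ell}$ and $c_{<\ell}$.}
\end{equation}

\begin{thm}\label{formal}
Assume that $\dim\cH^1(T_CM)<\infty$. Then $Z$ is an affine algebraic set. There is an integer $\ell_0$ such that, for $\ell_0\leq\ell\leq\infty$, every element of $\cM_\ell$ is equivalent to $\Phi(c)$ for some $c\in Z$, and $\Phi(c)$, $\Phi(c')$ are equivalent in $\cM_\ell$ if and only if $c'=a(\xi,c)$ for some $\xi$. Moreover, some constructible set $Z_0\subset Z$ meets each equivalence class exactly once.
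\end{thm}

\begin{proof}
By the Hilbert basis theorem, we can choose $\ell_0$ such that $H^1_\ell=0$ for $\ell>\ell_0$ and $Z$ is defined by $\kappa_2,\dots,\kappa_{\ell_0}$. All assertions except the last then follow from Lemma~\ref{normal}. By \eqref{tri}, the map $a$ involves only $\xi_{<\ell_0}$.

For $c\in Z$ and $\ell\leq\ell_0$, put
$$
\Sigma_\ell(c)=\{a_\ell(\xi,c)-c_\ell\colon a_j(\xi,c)=c_j\text{ for all }j<\ell\}\subset H^1_\ell.
$$
By \eqref{tri}, this set is constructible and depends only on $c_{<\ell}$. We claim that it is a linear subspace. Consider the group of all $F$ with $F\Phi(c)F^{-1}=\Phi(c)+O(\ell)$. For such $F$, the difference $[F\Phi(c)F^{-1}-\Phi(c)]_\ell$ is a cocycle by \eqref{defect}; let $\chi(F)$ be its class. By \eqref{gauge},
$$
F(\Phi+\psi)F^{-1}=F\Phi F^{-1}+\psi+O(\ell+1)\qquad\text{whenever }\psi=O(\ell).
$$
Thus $\chi$ is a homomorphism. Its image is $\Sigma_\ell(c)$, because $F\Phi(c)F^{-1}$ is normalized by a map $I+O(\ell)$, which changes the term of degree $\ell$ by a coboundary. A constructible subgroup of a complex vector space is Zariski closed, and hence linear. The claim follows.

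Fix an ordered basis $e_1,e_2,\dots$ of $H^1_\ell$. Let $\Sigma'_\ell(c)$ be spanned by those $e_i$ that are not in $\Sigma_\ell(c)+\langle e_1,\dots,e_{i-1}\rangle$. It is a complement of $\Sigma_\ell(c)$. Define
$$
Z_0=\{c\in Z\colon c_\ell\in\Sigma'_\ell(c)\text{ for all }\ell\leq\ell_0\}.
$$
This set is described by polynomial equations and quantifiers over finite-dimensional spaces, so it is constructible by Chevalley's theorem. Every class meets $Z_0$, since we can move $c_\ell$ into $\Sigma_\ell'(c)$ without changing $c_{<\ell}$. If two equivalent points of $Z_0$ agree in degrees less than $\ell$, their difference in degree $\ell$ lies in $\Sigma_\ell\cap\Sigma'_\ell=0$. Hence they are equal.
\end{proof}

\section{Linear equations near a convex or concave boundary point}

Let $X$ be the total space of $N_C$, with $C$ as its zero section. Put $X_i=X|_{U_i}$ and $\nu=n+d$. Let $\cI$ be the ideal sheaf of $C$ in $X$, and let $\Delta_\e$ be the polydisc of radius $\e$ about $0\in\C^\nu$. In this section, the implied constants are independent of $s,s'$ and of the data of the equations.

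\begin{defn}\label{regular}
Let $D_s$, $0\leq s\leq1$, be open sets that are relatively compact in a coordinate chart contained in some $X_i$. We call this family \emph{regular} if there are $\omega,\tau>0$ such that the following hold for $0\leq s'<s\leq1$.
\begin{enumerate}
\item[(i)] $D_{s'}+\Delta_{\omega(s-s')}\subset D_s$.
\item[(ii)] A linear operator assigns to each bounded smooth $\db$-closed $(0,1)$-form $f$ on $D_s$ a solution of $\db u=f$ on $D_s$, with
$\sup_{D_{s'}}|u|\lesssim(s-s')^{-\tau}\sup_{D_s}|f|$.
\item[(iii)] Either $\ov{D_1}\cap C=\emptyset$, or the $D_s$ are concentric polydiscs in the coordinates $x_i$ with center on $C$.
\end{enumerate}
\end{defn}

On a bounded pseudoconvex open set in $\C^\nu$, the minimal solution of $\db u=f$ is linear in $f$ and satisfies $\|u\|_{L^2}\lesssim\|f\|_{L^2}$, with a constant depending only on the diameter~\cite{Ho}. We also have the interior estimate
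\begin{equation}\label{interior}
|u(x)|\lesssim\e^{-\nu}\|u\|_{L^2(x+\Delta_\e)}+\e\sup_{x+\Delta_\e}|\db u|.
\end{equation}
Hence (ii) follows from (i) when the $D_s$ are convex.

Let $W$ be as in Theorem~\ref{approx}, with a smooth defining function $\rho$ on $X$. The two types of boundary points form disjoint open subsets of $\partial W$, so each type is compact. Replacing $\rho$ by $e^{A\rho}-1$ with $A$ large, we may assume that $\rho$ is strictly plurisubharmonic at the points of the first type. We claim that each boundary point is the center of a polydisc $P$, in suitable coordinates, such that $2\ov P\subset X_i\setminus C$ for some $i$ and one of the following holds.
\begin{enumerate}
\item[(I)] The real Hessian of $\rho$ is positive definite on $2\ov P$.
\item[(II)] We have $P=P'\times P''$, with variables $z\in\C^2$ and $y\in\C^{\nu-2}$, where $P'=\{|z_1|<r,\ |z_2|<r\}$. The real Hessian of $\rho$ in $z$ is negative definite on $2\ov P$. Moreover, $\rho<0$ on $(2\ov{P'}\setminus\frac12P')\times2\ov{P''}$ and on $2\ov{P'}\times\ov Q$, for some ball $Q\subset P''$.
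\end{enumerate}
Indeed, after a quadratic change of coordinates, the $2$-jet of $\rho$ is $\RE y_1$ plus a Hermitian form, where $y_1$ is one of the coordinates. At a point of the first type this gives (I). At a point of the second type, take for the $z$-plane a subspace of $\{y_1=0\}$ on which the form is negative definite. Choose $r$ so small that $\rho(z,0)<0$ on $2\ov{P'}\setminus\{0\}$ and $\partial\rho/\partial\RE y_1>0$ there and at $0$. Then choose $P''$ small, and take for $Q$ a small ball about a point $(-\e,0,\dots,0)$. This gives (II). Both conditions persist under $C^2$-small perturbations of $\rho$.

\begin{lemma}\label{bdry}
Let $\tilde\rho$ be a smooth function satisfying \textup{(I)} or \textup{(II)}, and let $\eta>0$. Then the family $D_s=(1+s)P\cap\{\tilde\rho<\eta s\}$ is regular.
\end{lemma}

\begin{proof}
Conditions (i) and (iii) are clear, and in case (I) the $D_s$ are convex. We prove (ii) in case (II). For $y\in(1+s)P''$, the set
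$$
L_y=\{z\in(1+s)P'\colon\tilde\rho(z,y)\geq\eta s\}
$$
is a compact convex subset of $\frac12P'$. It is empty for $y\in Q$.

We first solve the equation away from $\frac12P'$. For $j=1,2$, let $u_j$ be the minimal solution on the pseudoconvex set $\Omega_j=(1+s)P\cap\{|z_j|>r/2\}\subset D_s$. On $\Omega_1\cap\Omega_2$, expand
$$
u_1-u_2=\sum_{\beta\in\mathbb Z^2}b_\beta(y)z^\beta.
$$
On $(1+s)P'\times Q$ we have $f=\db u_0$ for some $u_0$. Writing $u_1-u_2=(u_1-u_0)-(u_2-u_0)$, we see that $b_\beta=0$ on $Q$ when $\beta_1,\beta_2<0$. These coefficients therefore vanish identically. Let $w_1$ be the sum of the terms with $\beta_2\geq0$, and let $-w_2$ be the sum of the others. Then $w_j$ is holomorphic on $\Omega_j$. The monomials are orthogonal, and for $k\geq0$ the $L^2$-norm of $\zeta^k$ on the disc $\{|\zeta|<(1+s)r\}$ is at most twice its norm on the part where $|\zeta|>r/2$. Hence $\|w_j\|_{L^2(\Omega_j)}\lesssim\sup|f|$. The functions $u_j-w_j$ define a solution $u$ on $\Omega_1\cup\Omega_2$ with $\|u\|_{L^2}\lesssim\sup|f|$.

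Fix a smooth function $\chi(z)$ that vanishes on $\frac58P'$ and equals $1$ outside $\frac34P'$. The closed form $f'=f-\db(\chi u)$ vanishes for $z\notin\frac34P'$. Extend it by zero to
$$
D^*=\{(z,y)\in\C^2\times(1+s)P''\colon z\notin L_y\}.
$$
By \eqref{interior}, both $\chi u$ on $D_{s'}$ and $f'$ on $D^*\cap\{y\in(1+s')P''\}$ are $\lesssim(s-s')^{-\nu}\sup|f|$. It suffices to solve $\db w=f'$ on $D^*$, linearly in $f'$, with $\sup_z|w(z,y)|\lesssim\sup_z|f'(z,y)|$.

For a unit vector $e\in\C^2$, let $O_e$ be the open set of points $(z,y)$ such that the line $z+\C e$ misses $L_y$. On $O_e$, put
$$
w_e(z,y)=-\frac1\pi\int_\C f'_{(z+\zeta e,y)}(\bar e)\,\frac{dA(\zeta)}{\zeta}.
$$
This function satisfies the required bound. Since $f'$ is closed and has compact support on each line, differentiation under the integral and the Cauchy--Pompeiu formula give $\db w_e=f'$.

Fix $y$, and use unitary coordinates $(\zeta,\zeta')$ on $\C^2$ in which $e=(1,0)$. The slice of $O_e$ is $\C\times(\C\setminus L')$, where $L'$ is compact and convex. In this slice, $w_e$ is holomorphic for $|\zeta|>2r$ and vanishes for $|\zeta'|>2r$. Since $\C\setminus L'$ is connected, $w_e$ vanishes for $|\zeta|>2r$ too. Thus $w_e=0$ for $|z|>4r$, whatever $e$ is.

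It remains to show that $w_e(z,y)$ does not depend on $e$. Let $(z,y)\in O_e$, and fix a large closed disc about $z$ in the line $z+\C e$. For $e'$ near $e$, this disc lies in $O_{e'}$. On it, $w_{e'}-w_e$ is holomorphic and vanishes near the boundary, so it is zero. Thus $w_e(z,y)$ is locally constant as a function of $[e]\in\mathbb P^1$. If $L_y$ is empty, all directions are allowed. Otherwise, the line $z+\C e$ misses $L_y$ if and only if $\C e$ is the kernel of a complex linear form whose real part is positive on $L_y-z$. These forms make up a non-empty convex cone. In both cases the set of allowed directions is non-empty and connected. Hence the $w_e$ define a solution $w$ on $D^*$.
\end{proof}

We now pass to \v Cech cochains. Let $\{D_s\}$ be regular, and let $\{V_\alpha\}$ be a finite open covering of $\ov{D_1}$. Choose open sets $V^0_\alpha\Subset V_\alpha$, relatively compact in the chart, that still cover $\ov{D_1}$. Decrease $\omega$ so that $V_\alpha^0+\Delta_\omega\Subset V_\alpha$, and put
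\begin{equation}\label{Y}
Y^s_\alpha=(V^0_\alpha+\Delta_{\omega s})\cap D_s\quad(s>0),\qquad Y^0_\alpha=V_\alpha^0\cap D_0.
\end{equation}
Then $Y_\alpha^{s'}+\Delta_{\omega(s-s')}\subset Y^s_\alpha$.

\begin{lemma}\label{cech}
Fix $m$, and let $\frac12\leq s'<s\leq1$. Every bounded additive cocycle $u_{\alpha\beta}\in\cI^m(Y^s_\alpha\cap Y^s_\beta)$ can be written as $b_\beta-b_\alpha$, where $b_\alpha\in\cI^m(Y_\alpha^{s'})$ depends linearly on $u$ and $\sup|b|\lesssim(s-s')^{-\tau}\sup|u|$.
\end{lemma}

\begin{proof}
Take a partition of unity $\{\psi_\mu\}$ on $\ov{D_1}$ subordinate to $\{V^0_\mu\}$, and put $\tilde b_\alpha=\sum_\mu\psi_\mu u_{\mu\alpha}$. The forms $\db\tilde b_\alpha$ define a bounded closed form on $D_s$. Subtracting from $\tilde b_\alpha$ the solution given by (ii), we obtain holomorphic functions $b_\alpha$ with the required estimate. This suffices if $\ov{D_1}$ misses $C$.

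Otherwise, the Taylor polynomials of the $b_\alpha$ of degree less than $m$ in $v$ agree on overlaps. They define one polynomial in $v$ with coefficients holomorphic on $D_{s'}\cap C$. Each point of $D_{s'}\cap C$ is the center of a $v$-polydisc of fixed radius contained in some $Y^{s'}_\alpha$. By Cauchy's estimates, this polynomial is $\lesssim\sup|b|$ on $D_{s'}$. We subtract it from all the $b_\alpha$.
\end{proof}

\section{Convergence of formal neighborhoods}

In this section, we prove the following version of Theorem~\ref{approx} with parameters. By a holomorphic family of neighborhoods we mean transition functions that are jointly holomorphic in the coordinates and the parameter.

\begin{thm}\label{param}
Let $W$ be as in Theorem~$\ref{approx}$. Let $\Lambda$ be a bounded open subset of an affine algebraic set, and let $\Phi(c)$, $c\in\Lambda$, be formal neighborhoods with normal bundle $N_C$ whose coefficients are polynomials in $c$. For each $m\geq2$, there is a holomorphic family of neighborhoods over $\Lambda$ whose transition functions, on a refinement of $\mathcal U$, are $\Phi(c)+O(m)$.
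\end{thm}

We fix $m$ for the rest of the section.

\subsection{Truncated deformations}
Let $\mathcal R$ be the ring of polynomial functions on $\Lambda$. For an open set $V\subset X$, let $\Gamma_K(V)$ be the group of transformations given in local coordinates by
$$
g(x)=x+\sum_{0<\ell<K}t^\ell g_\ell(x),\qquad g_\ell\in(\cI\otimes\mathcal R)^\nu.
$$
Compositions and changes of coordinates are computed by Taylor's formula modulo $t^K$. They are therefore local operations, and they need no shrinking of $V$. Given $k$, we write $g\equiv g'$ if $g-g'$ has components in the ideal $t^k\cI^m$. All our transformations preserve this ideal. Hence $\equiv$ is independent of the coordinates and compatible with products.

For $u=\sum_{\ell<K}t^\ell u_\ell$ and a set $E$ in a coordinate chart, define
$$
\|u\|_{E,r}=\sum_{\ell<K}r^\ell\sup_{E\times\Lambda}|u_\ell|,
$$
taking the maximum over the components for vectors. This norm is submultiplicative. The constants below are independent of $K$ and $r$.

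\begin{lemma}\label{comp}
Let $E'+\Delta_\e\subset E$, and let $b=O(t)$ satisfy $\|b\|_{E',r}\leq\e/2$. Then
$$
\|u\circ(I+b)\|_{E',r}\leq2^\nu\|u\|_{E,r},\qquad
\|u\circ(I+b)-u\|_{E',r}\lesssim\e^{-1}\|b\|_{E',r}\|u\|_{E,r}.
$$
If $u=O(t)$ and $2^{\nu+1}\|u\|_{E,r}\leq\e$, then $\|(I+u)^{-1}-I\|_{E',r}\leq2^\nu\|u\|_{E,r}$.
\end{lemma}

\begin{proof}
By Cauchy's estimates, the term $b^\beta\partial^\beta u/\beta!$ has norm at most $(\|b\|_{E',r}/\e)^{|\beta|}\|u\|_{E,r}$. Summing over $\beta$ gives the first two inequalities. The inverse is $I+b$, where $b$ is reached from $0$ by $K$ iterations of $b\mapsto-u\circ(I+b)$.
\end{proof}

Let $\sigma_\lambda(h,v)=(h,\lambda v)$ be the dilation of the fibers. The formal neighborhood defines a cocycle
$$
\gamma_{ij}=x_i^{-1}\sigma_t^{-1}\Phi_{ij}\,\sigma_t\,x_j\in\Gamma_\infty(X_i\cap X_j).
$$
In the coordinates $x_i$, the coefficient of $t^\ell$ in $\gamma_{ij}$ is a polynomial in $v$ that belongs to $\cI^\ell$. For $\lambda>1$, put
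$$
g^\lambda(t)=\sigma_\lambda^{-1}\,g(t/\lambda)\,\sigma_\lambda.
$$
This operation preserves products and $\equiv$. In the coordinates $x_i$, we have
\begin{equation}\label{scale}
\gamma^\lambda_{ij}=\gamma_{ij},\qquad\|g^\lambda-I\|_{E,\lambda r}\leq\|g-I\|_{\sigma_\lambda(E),r}.
\end{equation}

For $k\geq m$, let $\gamma^{(k)}_{ij}$ be obtained from $\gamma_{ij}$ by dropping, in the coordinates $x_i$, the terms of order at least $k$ in $t$. Then $\gamma_{ij}^{(k)}\equiv\gamma_{ij}$. Using an exhaustion of $X_i\cap X_j$, choose $\e_k>0$ so small that
\begin{equation}\label{epsk}
\lim_{k\to\infty}\|\gamma_{ij}^{(k)}-I\|_{E,\e_k}=0\quad\text{for each compact }E\subset X_i\cap X_j.
\end{equation}

\subsection{Extension across the boundary}
To avoid keeping track of constants, we work with sequences indexed by $k$. In this subsection, integers $K_k$ and radii $0<r_k\leq\e_k$ are given. We consider sequences whose $k$th term lies in $\Gamma_{K_k}(V)$ and is defined for large $k$. The index $k$ is omitted, and $\equiv$ refers to $t^k\cI^m$ for the $k$th term.

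\begin{defn}
A sequence $g$ on $V$ is \emph{small} if $\|g-I\|_{E,\theta r_k}\to0$ as $k\to\infty$, for every $\theta<1$ and every compact $E\subset V$ contained in a coordinate chart. A \emph{small cocycle} on an open set $\Omega\subset X$ consists of a finite open covering of $\Omega$ by sets $V_\alpha\subset X_{i(\alpha)}$ and of small sequences $g_{\alpha\beta}$ on $V_\alpha\cap V_\beta$ such that
\begin{equation}\label{coc}
g_{\alpha\beta}g_{\beta\mu}=g_{\alpha\mu},\qquad g_{\alpha\beta}\equiv\gamma_{i(\alpha)i(\beta)}.
\end{equation}
\end{defn}

By Lemma~\ref{comp}, smallness is a local condition, independent of the coordinates, and it is preserved by products and inverses. By \eqref{epsk}, the sequence $\gamma_{ij}^{(k)}$ is small. The next lemma adds a new chart to a small cocycle.

\begin{lemma}\label{chart}
Let $\{g_{\alpha\beta}\}$ be a small cocycle on $\Omega$, and let $\{D_s\}$ be a regular family with $\ov{D_1}\subset\Omega\cap X_i$. There are small sequences $g_{*\alpha}$ on $D_0\cap V_\alpha$ with
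$$
g_{*\alpha}g_{\alpha\beta}=g_{*\beta},\qquad g_{*\alpha}\equiv\gamma_{i\,i(\alpha)}.
$$
\end{lemma}

\begin{proof}
Put $\gamma_\alpha=\gamma^{(k)}_{i\,i(\alpha)}$ and $g^0_{\alpha\beta}=\gamma_\alpha g_{\alpha\beta}\gamma_\beta^{-1}$ on $X_i\cap V_\alpha\cap V_\beta$. The sequences $g^0_{\alpha\beta}$ are small, satisfy the cocycle relation, and are $\equiv I$. It suffices to find small $f_\alpha\equiv I$ with $f_\alpha g^0_{\alpha\beta}=f_\beta$, for then we can take $g_{*\alpha}=f_\alpha\gamma_\alpha$. It is enough to do so on the sets $Y^0_\alpha$ in \eqref{Y}, because the formula $f_\alpha=f_\beta g^0_{\beta\alpha}$ extends $f_\alpha$ to $D_0\cap V_\alpha$.

We work in the coordinates of the regular family. Write $\|\cdot\|_{s,r}$ for the largest of the norms of a cochain on the sets $Y^s_\alpha$ or on their intersections. Since $g^0$ is small, there are $\theta_k<1$ tending to $1$ such that $\|g^0-I\|_{1,\theta_kr_k}\leq1$ for large $k$. Fix a large $k$, and define for $p\geq0$
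$$
k_p=2^pk,\qquad s_p=\tfrac12+2^{-p-1},\qquad R_0=\theta_kr_k,\qquad R_{p+1}=R_p\,e^{-(p+1)\sqrt k/k_p}.
$$
Then $R_p\geq R_\infty:=e^{-4/\sqrt k}\theta_kr_k$. We construct cocycles $g^p=I+u^p$ on $\{Y^{s_p}_\alpha\}$ such that
\begin{equation}\label{ind}
u^p\in t^{k_p}\cI^m,\qquad\|u^p\|_{s_p,R_p}\leq1.
\end{equation}
This holds for $p=0$. Assume it for $p$. Since $u^p$ has order at least $k_p$ in $t$,
$$
\|u^p\|_{s_p,R_{p+1}}\leq(R_{p+1}/R_p)^{k_p}=e^{-(p+1)\sqrt k}.
$$
The cocycle relation shows that the coefficients of $t^\ell$ in $u^p$, for $\ell<2k_p$, are additive cocycles. Apply Lemma~\ref{cech} to each of them, with $s=s_p$ and $s'=s_p-2^{-p-4}$. The solution is linear in the data, so it is again polynomial in $c$, and the estimate holds for each $c\in\Lambda$. We obtain $b^p_\alpha\in t^{k_p}\cI^m$ with
\begin{equation}\label{bp}
u^p_{\alpha\beta}=b^p_\beta-b^p_\alpha\mod t^{2k_p},\qquad\|b^p\|_{s',R_{p+1}}\lesssim2^{p\tau}e^{-(p+1)\sqrt k}.
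\end{equation}
Put $f^p_\alpha=I+b^p_\alpha$ and $g^{p+1}_{\alpha\beta}=f^p_\alpha g^p_{\alpha\beta}(f^p_\beta)^{-1}$. Then $u^{p+1}\in t^{2k_p}\cI^m$. If $k$ is large, the bound in \eqref{bp} is much smaller than $\omega2^{-p-4}$, for all $p$ at once. We can thus apply Lemma~\ref{comp} to the inverse and to the two compositions, decreasing $s'$ by $2^{-p-4}$ each time. This ends at $s_{p+1}$ and gives
$$
\|u^{p+1}\|_{s_{p+1},R_{p+1}}\lesssim2^{p\tau}e^{-(p+1)\sqrt k}.
$$
The implied constant is independent of $p$ and $k$. Hence \eqref{ind} holds for $p+1$ when $k$ is large.

Once $k_p\geq K_k$, we have $g^p=I$. Thus the finite product $f_\alpha=\cdots f^1_\alpha f^0_\alpha$ satisfies $f_\alpha g^0_{\alpha\beta}=f_\beta$ and $f_\alpha\equiv I$. Each $b_\alpha^p$ is estimated on $Y_\alpha^{1/2}\supset Y^0_\alpha+\Delta_{\omega/2}$. By Lemma~\ref{comp} and induction on the number of factors,
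$$
\|f-I\|_{0,R_\infty}\leq2^\nu\sum_p\|b^p\|_{1/2,R_\infty}\lesssim\sum_p2^{p\tau}e^{-(p+1)\sqrt k}.
$$
The right side tends to $0$, and $R_\infty/r_k\to1$. Therefore $f_\alpha$ is small.
\end{proof}

\begin{prop}\label{bump}
There is an open set $W^+\supset\ov W$, depending only on $W$, such that if $W$ carries a small cocycle, then so does $W^+$.
\end{prop}

\begin{proof}
Cover $\partial W$ by polydiscs $P_1,\dots,P_J$ satisfying (I) or (II). Choose non-negative $\chi_j\in C_0^\infty(P_j)$ and $\e_0>0$ such that $\sum\chi_j\geq1$ on $\ov W\cap\{\rho\geq-\e_0\}$. For $0<\e<\e_0$, put
$$
\eta=\frac{\e}{2J},\qquad\rho_j=\rho-\e(\chi_1+\dots+\chi_j),\qquad W_j=\{\rho_j<-j\eta\}.
$$
Then $W_0=W$ and $W_J\supset\ov W$. Fix $\e$ so small that each $\tilde\rho_j:=\rho_{j-1}+j\eta$ satisfies (I) or (II) for $P_j$.

Suppose that $W_{j-1}$ carries a small cocycle. By Lemma~\ref{bdry}, the family
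$$
D_s=(1+s)P_j\cap\{\tilde\rho_j<s\eta/2\}
$$
is regular, and $\ov{D_1}\subset W_{j-1}$. Since $\rho_j\leq\rho_{j-1}$, with equality outside $P_j$, the set $W_j$ is the union of $V_*=P_j\cap W_j$ and the sets $V_\alpha'=V_\alpha\cap\{\tilde\rho_j<0\}$. Also $V_*\cap V'_\alpha\subset D_0\cap V_\alpha$. The old transition functions, together with the $g_{*\alpha}$ of Lemma~\ref{chart} and their inverses, form a small cocycle on $W_j$. We take $W^+=W_J$.
\end{proof}

\subsection{Proof of Theorem \ref{param}}
Cover $\ov W$ by finitely many polydiscs $V_\alpha$ in coordinates $x_{i(\alpha)}$, with concentric polydiscs
$$
V_\alpha\Subset V_\alpha^+\Subset W^+\cap X_{i(\alpha)},
$$
such that each $\ov{V_\alpha^+}$ is either disjoint from $C$ or centered on $C$. Then $V^+_\alpha$ is the member $D_0$ of a regular family with $\ov{D_1}\subset W^+\cap X_{i(\alpha)}$. Choose $\lambda>1$ such that $\sigma_\lambda(\ov{V_\alpha})\subset V^+_\alpha$ for all $\alpha$.

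Call a triple $(k,K,r)$ \emph{admissible} if there are $g_{\alpha\beta}\in\Gamma_K(V_\alpha\cap V_\beta)$ that satisfy \eqref{coc} and, in the coordinates $x_{i(\alpha)}$,
\begin{equation}\label{adm}
\|g_{\alpha\beta}-I\|_{V_\alpha\cap V_\beta,r}\leq1.
\end{equation}
Admissibility persists when $r$ decreases. For given $k$ and $K$, the cocycle $\gamma$ itself shows that all sufficiently small $r$ are admissible.

\smallskip
\noindent\emph{Claim. There is a $k\geq m$ such that, for all $K$ and all $r\leq\e_k$, if $(k,K,r)$ is admissible, then so is $(k,K,\sqrt\lambda\,r)$.}
\smallskip

Suppose not. For each $k\geq m$ we then have a counterexample $(K_k,r_k)$ with $r_k\leq\e_k$, and a cocycle $g_{\alpha\beta}$ satisfying \eqref{adm} with $r=r_k$. Its terms of order less than $k$ in $t$ are those of $\gamma^{(k)}$. Hence, for $\theta<1$ and compact $E\subset V_\alpha\cap V_\beta$,
$$
\|g_{\alpha\beta}-I\|_{E,\theta r_k}\leq\|\gamma^{(k)}_{i(\alpha)i(\beta)}-I\|_{E,\e_k}+\theta^k\longrightarrow0.
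$$
These cocycles thus form a small cocycle on $W$. By Proposition~\ref{bump}, there is a small cocycle on $W^+$, for some covering $\{V'_\mu\}$. Apply Lemma~\ref{chart} to each $V^+_\alpha$, and call the resulting sequences $\tilde g_{\alpha\mu}$. The products $G_{\alpha\beta}=\tilde g_{\alpha\mu}\tilde g_{\beta\mu}^{-1}$ do not depend on $\mu$, and they form a small cocycle for the covering $\{V_\alpha^+\}$. By \eqref{scale}, the $G^\lambda_{\alpha\beta}$ satisfy \eqref{coc} on $\{V_\alpha\}$, and
$$
\|G^\lambda_{\alpha\beta}-I\|_{V_\alpha\cap V_\beta,\sqrt\lambda r_k}\leq\|G_{\alpha\beta}-I\|_{\sigma_\lambda(\ov{V_\alpha}\cap\ov{V_\beta}),\,r_k/\sqrt\lambda}\longrightarrow0.
$$
So $(k,K_k,\sqrt\lambda\,r_k)$ is admissible for large $k$. This contradiction proves the claim.

Fix $k$ as in the claim. Starting from a small radius and applying the claim finitely many times, we find that $(k,K,\e_k)$ is admissible for every $K$. By \eqref{adm}, the coefficient of $t^\ell$ in the corresponding cocycles is bounded by $\e_k^{-\ell}$, independently of $K$. By Montel's theorem on reduced complex spaces, there is a sequence $K\to\infty$ along which each coefficient converges locally uniformly on $(V_\alpha\cap V_\beta)\times\Lambda$. The limit $g_{\alpha\beta}(x,t,c)$ is holomorphic for $|t|<\e_k$. It satisfies \eqref{coc} as a power series in $t$, and $g_{\alpha\beta}-\gamma^{(k)}_{i(\alpha)i(\beta)}$ vanishes to order $m$ along $C$.

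Keep only those $V_\alpha$ that meet $C$. The maps $g_{\alpha\beta}$ fix $C$ pointwise for all $(t,c)$. Their compositions are therefore holomorphic near $C\times\{|t|<\e_k\}\times\Lambda$, and the cocycle relation holds there. For a fixed $t$ with $0<|t|<\e_k$, the maps
$$
\Psi_{\alpha\beta}=\sigma_t\,x_{i(\alpha)}\,g_{\alpha\beta}\,x_{i(\beta)}^{-1}\,\sigma_t^{-1}
$$
are the transition functions of a holomorphic family of neighborhoods over $\Lambda$. Since $k\geq m$, we have $\Psi_{\alpha\beta}=\Phi_{i(\alpha)i(\beta)}(c)+O(m)$. \qed

\section{Holomorphic classification}

We use two known results, in the form recalled in \cite[\S5]{GS}.

\begin{thm}[\cite{Gra,HR,CG}]\label{FP}
Let $N_C$ be weakly negative or $1$-positive. If two holomorphic neighborhoods are equivalent by a formal map tangent to the identity, then they are equivalent by a holomorphic map tangent to the identity.
\end{thm}

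\begin{thm}[\cite{AG}, {\cite[Lemma~2.1]{Gri}}]\label{AGfin}
If $N_C$ is weakly negative or $2$-positive, then \eqref{fin} holds.
\end{thm}

\begin{proof}[Proof of Theorem~$\ref{main}$]
By Theorem~\ref{AGfin}, we can apply Theorem~\ref{formal} to obtain $Z$, $a$, $\ell_0$ and $Z_0$. Let $\Lambda$ be a bounded open subset of $Z$, and apply Theorem~\ref{param} to $\Phi(c)$ with $m=\ell_0+1$. This gives a holomorphic family $M_c$ over $\Lambda$ such that $M_c$ and $\Phi(c)$ have the same thickening of order $\ell_0$. By Theorem~\ref{formal}, $M_c$ is formally equivalent to $\Phi(c)$. By Theorem~\ref{FP}, its holomorphic class does not depend on the choices made.

We have shown that every formal class contains a holomorphic neighborhood. By Theorem~\ref{FP}, it contains only one holomorphic class. Assertions $(a)$, $(c)$ and $(d)$ now follow from Theorem~\ref{formal}, and the first part of $(b)$ has just been proved. For the second part, restrict a given family to a polydisc in its base. Cartan's Theorem~B provides formal coordinates over the $U_j$ that depend holomorphically on the parameter, and Lemma~\ref{normal}$(c)$ applies.

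Finally, if $\cH^2(T_CM)=0$, then all $\kappa_\ell$ vanish. If $\cH^0(T_CM)=0$, then $a(\xi,c)=a(0,c)=c$.
\end{proof}

\begin{rem}
Assertion $(c)$ remains true for equivalences that are only required to fix $C$ pointwise. Indeed, an isomorphism between the thickenings of order $\ell$ of two neighborhoods lifts to a change of coordinates for one of them. After this change, their transition functions agree modulo $O(\ell+1)$.
\end{rem}

Theorem~\ref{coh} follows at once from Theorems~\ref{formal} and~\ref{FP} and the next proposition.

\begin{prop}
If $C$ is projective and \eqref{fin} holds, then $N_C$ is weakly negative or $1$-positive.
\end{prop}

\begin{proof}
Let $\pi\colon Y\to C$ be the bundle of lines in $N_C$, and let $L$ be the dual of the tautological line bundle, so that $\pi_*L^\ell=S^\ell N_C^*$. The total space of $L^{-1}$ is the blow-up of $N_C$ along $C$. A Hermitian metric on $L^{-1}$ therefore defines a tube $W\subset N_C$ with star-shaped fibers and boundary transverse to the fibers. Its Levi form is the curvature form of $L$, up to a positive factor.

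Suppose that $L$ is not pseudo-effective. By a theorem of Yang~\cite{Ya}, $L^{-1}$ has a smooth metric whose curvature has everywhere at least one positive eigenvalue. Hence $N_C$ is $1$-positive.

Suppose now that $L$ is pseudo-effective. We show that $L$ is ample, so that $N_C$ is weakly negative. Choose a very ample line bundle $A$ on $C$, and denote its pull-back by the same letter, such that $H=L\otimes A$ is very ample. Let $B$ be the kernel of $H^0(C,A)\otimes\cO_C\to A$. By \eqref{fin} with $F=B\otimes A^j$, the multiplication map
$$
H^0(C,A)\otimes H^0(Y,L^\ell\otimes A^j)\to H^0(Y,L^\ell\otimes A^{j+1})
$$
is onto for each fixed $j\in\mathbb Z$ and all large $\ell$. Since $A$ is generated by its sections, $L^\ell\otimes A^j$ and $L^\ell\otimes A^{j+1}$ then have the same base ideal.

Let $\varphi$ be the weight of a semipositive metric on $L$ with minimal singularities, and let $\mu_y$ be its Lelong number at $y\in Y$. We use two standard facts about the multiplier ideals $\mathcal J(\ell\varphi)$. By Siu's global generation theorem~\cite{Siu98}, there is a $J\geq1$ such that $L^\ell\otimes H^J\otimes\mathcal J(\ell\varphi)$ is generated by its sections for all $\ell\geq1$. By Demailly's approximation theorem~\cite[Prop.~3.1]{De}, we have $\ord_y\mathcal J(\ell\varphi)\leq\ell\mu_y$.

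For large $\ell$, the bundles $L^{\ell+J}\otimes A^j$ with $-1\leq j\leq J$ have a common base ideal $\mathfrak b$. The case $j=J$ gives $\mathfrak b\supset\mathcal J(\ell\varphi)$. By the minimality of $\varphi$, every section of $L^{\ell+J}$ vanishes at $y$ to order at least $(\ell+J)\mu_y$. Thus the case $j=0$ gives
$$
(\ell+J)\mu_y\leq\ord_y\mathfrak b\leq\ell\mu_y.
$$
Hence $\mu_y=0$ for all $y$, and $\mathfrak b=\cO_Y$. By the case $j=-1$, the bundle $L^{\ell+J}\otimes A^{-1}$ is generated by its sections. Its product with $H$ is $L^{\ell+J+1}$, which is therefore ample.
\end{proof}

\section{Normal bundles with one positive direction}

For $1$-positive normal bundles, infinite-dimensional moduli of holomorphic neighborhoods of curves appear in~\cite{MR} and \cite[\S6]{GS}. We show that, in every dimension, the existence theorem fails for some such bundles.

\begin{prop}\label{div}
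Suppose that $\cH^0(T_CM)$ and $\cH^2(T_CM)$ are finite-dimensional and $\cH^1(T_CM)$ is not. Then some $\Phi\in\cM_\infty$ is not formally equivalent to any holomorphic neighborhood.
\end{prop}

\begin{proof}
Choose $m$ such that $H^0_\ell=H^2_\ell=0$ for $\ell\geq m$. For $p\geq1$, let $\mathcal K_p$ be the set of $\Psi\in\cM_\infty$ for which the coefficients of degree $\ell$ in $\Psi-N^1$ are bounded by $p^\ell$ on the $U_{ij}$, for all $\ell$. By Montel's theorem, $\mathcal K_p$ is compact. By Lemma~\ref{normal}$(c)$, the function $\Psi\mapsto c_p(\Psi)$ is bounded on $\mathcal K_p$.

Whenever $p\geq m$ and $H^1_p\neq0$, choose $c_p\in H^1_p$ outside the image of this function. Put $c_p=0$ otherwise. Then $\kappa_\ell(c)=0$ for $\ell<m$ because $Q_\ell(0)=0$, and for $\ell\geq m$ because $H^2_\ell=0$. Thus $\Phi(c)=N^1+O(m)$ is a formal neighborhood.

Suppose that $\Phi(c)=F\Psi F^{-1}$, where $\Psi$ is holomorphic and is written in coordinates over the larger polydiscs $\tilde U_j$. Modulo $O(m)$, the map $F$ is an isomorphism between thickenings of $\Psi$ and $N^1$. Its Taylor polynomial of degree less than $m$ is therefore defined over the $\tilde U_j$. Conjugating $\Psi$ by this polynomial, we may assume that $F=I+O(m)$. The $H^0$-components of $F$ then vanish, so $c=c(\Psi)$. But $\Psi\in\mathcal K_p$ for all large $p$, and this contradicts the choice of $c$.
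\end{proof}

\begin{cor}\label{signature}
Let $N_C$ be a Hermitian line bundle whose curvature is non-degenerate and has $p$ positive eigenvalues. Every element of $\cM_\infty$ is formally equivalent to a holomorphic neighborhood if and only if $p\neq1$.
\end{cor}

\begin{proof}
If $p=0$, then $N_C$ is weakly negative, and if $p\geq2$, it is $2$-positive. In both cases Theorem~\ref{main} applies. Let $p=1$. By the Andreotti--Grauert vanishing theorem~\cite{AG}, $H^q(C,T_CM\otimes N_C^{-\ell})=0$ for $q\neq1$ and large $\ell$. Since $c_1(N_C)^n\neq0$, the Riemann--Roch theorem shows that the dimension of $H^1$ grows like $\ell^n$. Proposition~\ref{div} now applies.
\end{proof}

Complex tori provide line bundles of each signature in each dimension. The case left open by our results lies between Theorems~\ref{main} and~\ref{coh}: if $n\geq2$ and $N_C$ is ample but not $2$-positive, must every formal neighborhood have a holomorphic model? Our proof uses the Levi form of $\partial W$ in Lemma~\ref{bdry}, and it does not decide this question.

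\end{document}
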